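\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}

\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\msset}{\mathit{msSet}}
\newcommand{\psh}[1]{\mathit{Set}^{#1^{\op}}}
\newcommand{\spsh}[1]{\mathit{sSet}^{#1^{\op}}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\V}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\NRS}{N^{\mathrm{RS}}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}

\title[$\Theta_n$-spaces and complicial sets]{A comparison of $\Theta_n$-spaces and complicial sets by restriction}
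\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a cosimplicial object of Joyal's category $\Theta$ and show that, for all $n\le\omega$, restriction along it is a left Quillen equivalence to $n$-complicial sets, both from complete Segal $\Theta_n$-spaces with the injective model structure and from $n$-quasi-categories. The same functor identifies Verity's non-saturated complicial sets with the Segal $\Theta_n$-spaces whose identity maps are monomorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

A model of $(\infty,n)$-categories starts from a choice of shapes for diagrams of higher morphisms. Rezk's $\Theta_n$-spaces \cite{Rez2} use globular pasting diagrams, which make hom-objects and dualities easy to describe. Verity's complicial sets \cite{Ver} use simplices, read as Street's orientals, and come with joins and Gray products. To carry constructions from one side to the other, one wants a comparison functor that can be computed.

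Bergner, Ozornova and Rovelli \cite{BOR} gave a direct Quillen equivalence $L$ for $n=2$, which sends an object of $\Theta_2$ to its Roberts--Street nerve. Ozornova and Rovelli \cite{OR3} extended $L$ to a Quillen pair for all $n$. Loubaton then proved that saturated $n$-complicial sets model $(\infty,n)$-categories and that $L$ is a Quillen equivalence for all $n\le\omega$ \cite[\S3.4.3]{Lo2}, \cite{Lo1}; see also \cite{ORW} for the case $n=\omega$.

These results use the \emph{projective} model structure on $\Theta_n$-spaces, in which few objects are cofibrant. Whether $L$ is left Quillen for the injective one is left open in \cite[\S2.1]{BOR}, and we show in the appendix that it is not. One could replace $L$ abstractly by a Reedy cofibrant diagram, but one would no longer have a formula. Instead, we consider the globular sums
\[T_0=[0],\qquad T_p=[p\,|\,T_0,T_1,\dots,T_{p-1}].\]
They form a cosimplicial object of $\Theta$. Writing $\tau_n\colon\Theta\to\Theta_n$ for truncation, we associate to a $\Theta_n$-space $W$ the simplicial set
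\[(K_nW)_p=W(\tau_nT_p)_p,\]
and we mark the $p$-simplices that come from $\tau_{p-1}T_p$. For instance, $\tau_2T_p=[p\,|\,0,1,\dots,p-1]$ in the notation of \cite{BOR}.

\begin{thmA}
Let $0\le n\le\omega$. The functor $K_n$ preserves all limits and colimits, and is a left Quillen equivalence
\[K_n\colon\spsh{\Theta_n}_{i,(\infty,n)}\to\msset_{(\infty,n)}\]
from the injective model structure for complete Segal $\Theta_n$-spaces to the model structure for saturated $n$-complicial sets. For $n\ge1$ it restricts to a left Quillen equivalence from the model structure for $n$-quasi-categories on $\Theta_n$-sets.
\end{thmA}

All objects in these model categories are cofibrant, so $K_n$ never has to be derived. It is also strong monoidal for cartesian products.

We can also remove the hypothesis of saturation. Call a Segal $\Theta_n$-space \emph{separated} if the maps sending a cell to its identity are monomorphisms of spaces. Complete Segal $\Theta_n$-spaces are separated, and so are all strict $n$-categories.

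\begin{thmB}
Let $0\le n\le\omega$. The functor $K_n$ is a left Quillen equivalence
\[K_n\colon\spsh{\Theta_n}_{\mathrm{sep}}\to\msset_n\]
from separated Segal $\Theta_n$-spaces to Verity's non-saturated $n$-trivial complicial sets. For $n\ge1$, this homotopy theory is not equivalent to that of all Segal $\Theta_n$-spaces.
\end{thmB}

In \cite{Lo1} the non-saturated model structure is described as a model of non-complete $(\infty,n)$-categories. Theorem B shows that such a description cannot hold with all Segal $\Theta_n$-spaces on the globular side, and determines which ones occur. Gepner and Heine \cite[Thm 3.4.10]{GH} describe non-univalent $(\infty,\infty)$-categories by presheaves of spaces on a category of marked simplices. In Verity's setting the marked simplices form a \emph{subset} of the simplices, and this is the source of the separation condition.

We do not use any earlier comparison theorem between the two models, so we also obtain a new proof of Loubaton's theorem. The argument has three ingredients.
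\begin{enumerate}
\item[(i)] The functor $K=K_\omega$ is an iterated form of the $\overline W$-construction for simplicial groupoids \cite{DK}. It commutes strictly with the suspension of \cite{OR2}, and a matching of simplices shows that it inverts the Segal maps.
\item[(ii)] Up to homotopy, a simplex is obtained from its boundary by attaching one globe. This gives a short proof of the fact, due to Loubaton \cite{Lo1}, that globes detect equivalences of complicial sets.
\item[(iii)] The orientals define a functor in the opposite direction, by Campion's pasting theorem \cite{Cam}. With Maehara's theorem \cite{Mae} we compare both composites to the identity. As in \cite{BSP,Lo1}, it then suffices to check on globes.
\end{enumerate}

Section \ref{sec:models} fixes notation and states the results that we import. In Section \ref{sec:comparison} we construct $K_n$ and prove the Quillen equivalences, postponing three propositions. These are proved in Sections \ref{sec:cells} and \ref{sec:orientals}. The appendix contains the negative results, including the last sentence of Theorem B.

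\section{Models of $(\infty,n)$-categories}\label{sec:models}

\subsection{Strict $\omega$-categories}

The objects of Joyal's category $\Theta$ are the strict $\omega$-categories $[m|\theta_1,\dots,\theta_m]$ with $m\ge0$ and $\theta_i\in\Theta$. A map to $[m'|\theta'_1,\dots,\theta'_{m'}]$ consists of a map $a\colon[m]\to[m']$ and maps $\theta_j\to\theta'_i$ for $a(j-1)<i\le a(j)$; see \cite{Ber2}. We write $\Sigma\theta=[1|\theta]$. The globes are $D_j=\Sigma^j[0]$, with boundaries $\partial D_j$.

The inclusion of the full subcategory $\Theta_n$ of $n$-categories has a left adjoint $\tau_n$. It is given by $\tau_0\theta=[0]$ and $\tau_n[m|\theta_1,\dots,\theta_m]=[m|\tau_{n-1}\theta_1,\dots,\tau_{n-1}\theta_m]$, and each unit $\theta\to\tau_n\theta$ has a section. We put $\Theta_\omega=\Theta$ and $\tau_\omega=\id$.

By a \emph{Steiner complex} we mean an augmented directed complex $C$ with a finite, unital, strongly loop-free basis \cite{St1}. A $d$-cell of the associated $\omega$-category $\nu C$ is a table $v=(v_j^-,v_j^+)_{0\le j\le d}$ of positive chains such that $\partial v_j^\pm=v_{j-1}^+-v_{j-1}^-$, the chains $v_0^\pm$ have augmentation $1$, and $v_d^-=v_d^+$. We call $v_d:=v_d^\pm$ the \emph{top chain}; it vanishes exactly when $v$ is an identity. The composite $v\circ_ju$ has entries $u_j^-,v_j^+$ in degree $j$, the sums of the entries of $u$ and $v$ above degree $j$, and their common entries below. Each basis element $e$ determines an \emph{atom} $\at e$, and every cell is a composite of atoms \cite[Thm 6.1]{St1}. The objects of $\Theta$ are of the form $\nu C$ \cite{St2}.

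For a simplicial subset $B\subseteq\Delta[m]$, the normalized chains $C(B)$ form a Steiner complex. The \emph{oriental} is $O_m=\nu C(\Delta[m])$. We write $d_k$ for the $k$-th facet of $\Delta[m]$ and $\at m$ for the atom of the top face, which is the only non-identity $m$-cell of $O_m$ \cite{Str1}. For $j<m$, by \cite[Ex.~3.8]{St1},
\begin{equation}\label{eq:atom}
\parbox{0.8\textwidth}{$\at m_j^-$ (resp.\ $\at m_j^+$) is the sum of the faces that omit vertices $i_1<\dots<i_{m-j}$ with $i_t-t$ even (resp.\ odd) for all $t$.}
\end{equation}

\subsection{$\Theta_n$-spaces as a model of $(\infty,n)$-categories}

A \emph{$\Theta_n$-space} is a functor $\Theta_n^{\op}\to\mathit{sSet}$. We regard $\Theta_n$-sets as discrete $\Theta_n$-spaces, and identify a strict $n$-category with the $\Theta_n$-set it represents. We write $X(B)$ for the derived mapping space from $B$ to $X$. A \emph{$j$-cell} of $X$ is a point of $X(D_j)$. It is an \emph{identity} if its component meets the image of $X(D_{j-1})$.

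The suspension extends to a colimit-preserving functor from $\Theta$-sets to bipointed $\Theta$-sets. The \emph{Segal maps} are the iterated suspensions of the inclusions
\[\Sigma\theta_1\vee\dots\vee\Sigma\theta_m\to[m|\theta_1,\dots,\theta_m]\]
whose targets lie in $\Theta_n$. Let $\mathbb E$ be the presheaf obtained from $[3]$ by collapsing the edges $02$ and $13$. The \emph{completeness maps} are $\Sigma^j\mathbb E\to D_j$ for $j<n$. Localizing the injective model structure at both families gives Rezk's model structure $\spsh{\Theta_n}_{i,(\infty,n)}$ \cite[\S\S10--11]{Rez2}.

\begin{defn}
A Segal $\Theta_n$-space $X$ is \emph{separated} if for all $j<n$ the map $X(D_j)\to X(D_{j+1})$ is a monomorphism of spaces, that is, an equivalence onto a union of components. We write $\spsh{\Theta_n}_{\mathrm{sep}}$ for the localization of the injective model structure at the Segal maps and at the homotopy codiagonals of the maps $D_{j+1}\to D_j$, $j<n$. Its fibrant objects are the injectively fibrant separated Segal $\Theta_n$-spaces.
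\end{defn}

Let $\Sep_n\subseteq\Seg_n$ be the $\infty$-categories of separated and of all Segal $\Theta_n$-spaces. We omit $n$ when $n=\omega$. Both are generated under colimits by the globes. Strict $\omega$-categories are the discrete objects of $\Seg$ \cite{Ber1}, and they are separated. Complete objects are separated, by \cite[Thm 6.2]{Rez1} applied to the Segal spaces $[p]\mapsto X(\Sigma^j[p])$.

Maps of Segal objects are equivalences when they are so on globes. Hence $\tau_n^*$ identifies $\Seg_n$ with the full subcategory of those $X\in\Seg$ for which $X(D_j)\to X(D_{j+1})$ is an equivalence for all $j\ge n$. This identification respects separatedness and completeness.

\begin{lem}\label{lem:complete}
An object $X\in\Sep$ is complete if and only if, for each $j$, every map $\Sigma^j[3]\to X$ that sends $02$ and $13$ to identities sends $01$, $12$ and $23$ to identities.
\end{lem}

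\begin{proof}
Since $X$ is separated, $X(\Sigma^j\mathbb E)$ and $X(D_j)$ are unions of components of $X(\Sigma^j[3])$. They are cut out by the first and the second condition, respectively.
\end{proof}

\begin{thm}[{Campion \cite[Thm B]{Cam}}]\label{thm:campion}
Let $C$ be a Steiner complex and $e$ a basis element of degree $d$ that occurs in the boundary of no other. Let $C'$ be spanned by the remaining basis elements. Then $\at e$ exhibits $\nu C$ as the pushout $\nu C'\amalg_{\partial D_d}D_d$ in $\Seg$.
\end{thm}

Campion attaches all atoms of top degree at once, and works with Segal $\Theta$-spaces before completion. The form above follows by applying his statement to the skeleta of $C$ and $C'$.

\subsection{Complicial sets as a model of $(\infty,n)$-categories}

A \emph{marked simplicial set} is a simplicial set with a set of marked simplices of positive dimension that contains the degenerate ones. They form a category $\msset$. Simplicial sets carry the minimal marking unless stated otherwise; $S^\sharp$ is the maximal marking, and $\Delta[m]_t$ has its top simplex marked.

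For $0\le k\le m$ put $N_k=\{k-1,k,k+1\}\cap[m]$. Let $\Delta^k[m]$ be the simplex in which the faces containing $N_k$ are marked. The \emph{horn extensions} are the inclusions $\Lambda^k[m]\to\Delta^k[m]$ for $m\ge1$, with the induced marking on the horn. For $m\ge2$, the \emph{thinness extension} starts from $\Delta^k[m]$ with the facets $d_j$, $j\in N_k\setminus\{k\}$, also marked, and marks $d_k$. These two families generate the weakly saturated class of \emph{anodyne} maps.

\begin{thm}[{Verity \cite[\S\S5--6]{Ver}; see also \cite{Rie}}]
There is a cofibrantly generated cartesian model structure $\msset_\omega$ whose cofibrations are the injective maps. Its fibrant objects, the \emph{complicial sets}, and the fibrations between them are characterized by the right lifting property against anodyne maps.
\end{thm}

We write $\V$ for the underlying $\infty$-category. A map that only enlarges the marking is both a cofibration and an epimorphism. It is therefore an epimorphism in $\V$, and a complicial set is local for it exactly when it has the right lifting property against it.

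Localizing at the maps $\Delta[m]\to\Delta[m]_t$, $m>n$, gives Verity's model structure $\msset_n$. Let $\Delta[3]_{\mathrm{eq}}$ be the $3$-simplex with $02$, $13$ and all simplices of dimension at least $2$ marked. Localizing further at the \emph{saturation maps}
\begin{equation}\label{eq:sat}
\Delta[l]\star\Delta[3]_{\mathrm{eq}}\star\Delta[l']\to\Delta[l]\star\Delta[3]^\sharp\star\Delta[l'],\qquad l,l'\ge-1,
\end{equation}
gives the model structure $\msset_{(\infty,n)}$ of \cite{OR1}. Here a simplex of a join is marked if one of its factors is. Some authors use only $l=-1$ or only $l'=-1$; by Proposition \ref{prop:sat} this makes no difference.

\begin{lem}\label{lem:anodyne}
A functor from $\msset$ to an $\infty$-category that inverts anodyne maps inverts all weak equivalences of $\msset_\omega$.
\end{lem}

\begin{proof}
Factor an acyclic cofibration with fibrant target as an anodyne map followed by a fibration between fibrant objects. The retract argument shows that it is anodyne. Since every object has an anodyne map to a fibrant one, all acyclic cofibrations are inverted. Ken Brown's lemma concludes.
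\end{proof}

\begin{lem}\label{lem:pair}
Let $B\subset B'$ have the induced marking. Suppose that exactly two non-degenerate simplices of $B'$ lie outside $B$, namely $\sigma$ and $d_k\sigma$, and that $d_j\sigma\in B$ for $j\ne k$. Suppose also that
\begin{enumerate}
\item[(a)] every face of $\sigma$ containing $N_k$, including $\sigma$, is marked; and
\item[(b)] if $d_k\sigma$ is marked, then so is $d_j\sigma$ for all $j\in N_k$.
\end{enumerate}
Then $B\to B'$ is anodyne.
\end{lem}

\begin{proof}
It is a pushout of a horn extension, followed by a pushout of a thinness extension if $d_k\sigma$ is marked.
\end{proof}

The \emph{Roberts--Street nerve} $\NRS\cC$ of a strict $\omega$-category has as $p$-simplices the maps $O_p\to\cC$. Those that send $\at p$ to an identity are marked.

\begin{thm}[{Maehara \cite[Thm 2.1]{Mae}; see also \cite{GOR}}]\label{thm:maehara}
The canonical map $\Delta[p]\to\NRS O_p$ is anodyne for all $p\ge0$.
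\end{thm}

\section{The comparison of models of $(\infty,n)$-categories}\label{sec:comparison}

\subsection{The Quillen pair before localizing}

\begin{const}
Let $T_0=[0]$ and $T_p=[p|T_0,\dots,T_{p-1}]\in\Theta_p$. For $\beta\colon[q]\to[p]$, define $T(\beta)\colon T_q\to T_p$ by recursion on $q$. It is $\beta$ on objects. For $\beta(j-1)<i\le\beta(j)$, its component $T_{j-1}\to T_{i-1}$ is $T$ applied to the restriction $[j-1]\to[i-1]$ of $\beta$. By induction this is a functor $T\colon\Delta\to\Theta$.

For a $\Theta$-space $W$, let $KW$ be the simplicial set $[p]\mapsto W(T_p)_p$. For $p\ge1$, mark the image of $W(\tau_{p-1}T_p)_p$. This image contains the degenerate simplices, because $T_{p-1}\in\Theta_{p-1}$. Finally, put $K_n=K\circ\tau_n^*$.
\end{const}

For $\theta=[m|\theta_1,\dots,\theta_m]$ the definition unwinds as follows.
\begin{equation}\label{eq:Ktheta}
\parbox{0.8\textwidth}{A $p$-simplex of $K\theta$ is a map $a\colon[p]\to[m]$ together with simplices $y_i\in(K\theta_i)_{j-1}$ for $a(j-1)<i\le a(j)$, $1\le j\le p$. For $p\ge1$, it is marked if and only if $y_i$ is marked for all $a(p-1)<i\le a(p)$.}
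\end{equation}
Vertices are never marked. For example, $K[m]$ is $\Delta[m]$ with all simplices of dimension at least $2$ marked.

\begin{prop}\label{prop:unlocalized}
The functor $K_n$ preserves limits and colimits, and is left Quillen from the injective model structure on $\spsh{\Theta_n}$ to $\msset_\omega$.
\end{prop}

\begin{proof}
The functor $\tau_n^*$ preserves limits, colimits, monomorphisms and levelwise equivalences, so it suffices to treat $K$. Since $T_p\to\tau_{p-1}T_p$ has a section, the marked $p$-simplices of $KW$ are the image of a natural idempotent on $W(T_p)_p$. Hence $K$ preserves limits, colimits and monomorphisms, and it has a right adjoint.

The injective and Reedy model structures agree \cite{BR}. The generating acyclic cofibrations are thus pushout-products of a monomorphism of $\Theta$-sets with a horn inclusion of simplicial sets. The functor $K$ sends such a map to the pushout-product of a cofibration with $\Lambda^k[l]^\sharp\to\Delta[l]^\sharp$. The latter map is anodyne by Lemma \ref{lem:pair}, and $\msset_\omega$ is cartesian.
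\end{proof}

\subsection{The Quillen pair after localizing}

\begin{defn}
Let $A$ and $U$ be marked simplicial sets, and let $U\to A$ be a map of the \emph{underlying} simplicial sets. Let $\Cone_AU$ be the pushout $A\amalg_U(U\star\top)$, where $\top$ is a new last vertex. We mark the degenerate simplices, the marked simplices of $A$, and the simplices $z\star\top$ with $z$ marked in $U$.
\end{defn}

The case $\Sigma U=\Cone_{\Delta[0]}U$ is the suspension of \cite{OR2}.

\begin{lem}\label{lem:susp}
The functor $\Sigma\colon\msset\to\msset$ preserves cofibrations, connected colimits and weak equivalences of $\msset_\omega$. On $\Theta$-sets we have $K\Sigma\cong\Sigma K$.
\end{lem}

\begin{proof}
Cofibrations and connected colimits are clearly preserved. The horn or thinness extension with indices $(k,m)$ is sent to a pushout of the one with indices $(k,m+1)$. Indeed, a face of $\Delta[m]\star\top$ that is required to be marked is either the cone on a marked face or lies in the collapsed base. So $\Sigma$ preserves anodyne maps, and Lemma \ref{lem:anodyne} applies. The isomorphism holds on representables by \eqref{eq:Ktheta}, and both sides preserve colimits as functors to bipointed objects.
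\end{proof}

For a vertex $v$ of $A$, let $A_{/v}$ be the slice. Its $p$-simplices are the $u\in A_{p+1}$ with last vertex $v$, and for $p\ge1$ we mark those that are marked in $A$. It maps to $A$ by $u\mapsto d_{p+1}u$. The constant simplices form a point $\{v\}\subseteq A_{/v}$.

\begin{lem}\label{lem:matching}
For every marked simplicial set $Y$, the inclusion
\[\Cone_A(\{v\}\times Y)\to\Cone_A(A_{/v}\times Y)\]
is anodyne.
\end{lem}

\begin{proof}
Let $z=(u,y)$ be a non-degenerate $p$-simplex of $A_{/v}\times Y$ with $u$ not constant. Let $k=k(u)\le p$ be the largest index with $u\notin\im s_k$, so that $u$ is constant on its vertices $k+1,\dots,p+1$. Call $z$ \emph{upper} if $k<p$ and $y\in\im s_k$, and \emph{lower} otherwise.

Put $z^+=(s_{k+1}u,s_ky)$. Then $k(s_{k+1}u)=k$ and $d_{k+1}z^+=z$. The simplex $z^+$ is never in $\im s_k$. For $j<k$ it is in $\im s_j$ if and only if $z$ is, and for $k\le j<p$ it is in $\im s_{j+1}$ if and only if $y\in\im s_j$. It follows that $z\mapsto z^+$ is a bijection from the lower simplices to the upper ones.

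For lower $z$ we attach $\sigma=z^+\star\top$ together with $d_{k+1}\sigma=z\star\top$. We proceed by increasing $p$, and for fixed $p$ by increasing $k$. The other facets of $\sigma$ are then already present:
\begin{itemize}
\item $d_{p+2}\sigma$ lies in $A$;
\item for $j\le k$, the first component $s_kd_ju$ of $d_jz^+$ is constant or has invariant smaller than $k$;
\item for $k+2\le j\le p+1$, the simplex $d_jz^+=(u,s_kd_{j-1}y)$ is upper or degenerate.
\end{itemize}

We check Lemma \ref{lem:pair} at the index $k+1$. Consider a face of $\sigma$ containing $k,k+1,k+2$. If it does not contain $\top$, it is a face of $s_{k+1}u$ containing $k+1$ and $k+2$, so it is degenerate. Otherwise it is $(u',y')\star\top$. Here $y'$ is degenerate because it contains $k$ and $k+1$, and $u'$ is degenerate in $A$ because it contains $k+1$ and $p+2$. This proves (a).

For (b), let $u$ and $y$ be marked. Then $d_k\sigma=(s_kd_ku,y)\star\top$ is marked. The facet $d_{k+2}\sigma$ equals $(u,s_kd_{k+1}y)\star\top$ if $k<p$, and equals $u$ if $k=p$. It is marked in both cases.
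\end{proof}

We write
\[G_m=KD_m=\Sigma^m\Delta[0],\qquad\partial G_m=K\partial D_m=\Sigma^m\varnothing,\qquad G_m^t=\Sigma^{m-1}\Delta[1]_t.\]
The object $G_m$ has the minimal marking. It has a single non-degenerate simplex $g_m\colon\Delta[m]\to G_m$ outside $\partial G_m$, and $G_m^t$ is obtained by marking $g_m$.

\begin{thm}\label{thm:pair}
The functor $K\colon\spsh{\Theta}_{\mathrm{sep}}\to\msset_\omega$ is left Quillen.
\end{thm}

\begin{proof}
Let $\theta=[m|\theta_1,\dots,\theta_m]$ with $m\ge1$, let $A=K[m-1|\theta_1,\dots,\theta_{m-1}]$, and let $v=m-1$. A simplex of $K\theta$ in which the vertex $m$ occurs more than once is degenerate. Consider a simplex of positive dimension in which $m$ occurs exactly once. By \eqref{eq:Ktheta}, it amounts to the simplex $y_m$ of $K\theta_m$ together with the simplex of $A$ obtained by replacing $m$ with $v$. This gives an isomorphism
\[K\theta\cong\Cone_A(A_{/v}\times K\theta_m),\]
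under which $A\vee\Sigma K\theta_m$ corresponds to $\Cone_A(\{v\}\times K\theta_m)$. By Lemma \ref{lem:matching} and induction on $m$, the map $\Sigma K\theta_1\vee\dots\vee\Sigma K\theta_m\to K\theta$ is anodyne. By Lemma \ref{lem:susp}, $K$ inverts all Segal maps.

The map $K(D_{j+1}\to D_j)$ factors as $G_{j+1}\to G_{j+1}^t\to G_j$. The first map is an epimorphism in $\V$. The second is the weak equivalence $\Sigma^j(\Delta[1]_t\to\Delta[0])$. Hence $K$ inverts the homotopy codiagonal of $D_{j+1}\to D_j$.
\end{proof}

\subsection{The Quillen equivalence}

Theorem \ref{thm:pair} gives a colimit-preserving functor $K\colon\Sep\to\V$. To invert it we need the following two results. They are proved in Sections \ref{sec:cells} and \ref{sec:orientals}, respectively.

\begin{prop}\label{prop:cells}
For $m\ge1$ there is a diagram in $\V$
\[\begin{CD}
\partial G_m@>>>G_m@>>>G_m^t\\
@VVV@VV{c_m}V@VVV\\
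\partial\Delta[m]@>>>\Delta[m]@>>>\Delta[m]_t
\end{CD}\]
in which both squares are pushouts and $g_mc_m\simeq\id$.
\end{prop}

\begin{prop}\label{prop:F}
There is a colimit-preserving functor $F\colon\V\to\Sep$ with the following properties.
\begin{enumerate}
\item Naturally in $A\in\msset$ and $X\in\Sep$, the space $\Map(FA,X)$ is the union of those components of $\lim_{\Delta[p]\to A}X(O_p)$ on which every marked $p$-simplex sends $\at p$ to an identity.
\item The map $F\partial\Delta[m]\to F\Delta[m]=O_m$ is a pushout of $\partial D_m\to D_m$, with characteristic map $\at m$.
\end{enumerate}
\end{prop}

The two cosimplicial objects are related as follows.

\begin{lem}\label{lem:phi}
There is a cosimplicial map $\phi\colon O_p\to T_p$ such that the top chain of $\phi\at p$ is the unique basis element of degree $p$.
\end{lem}

\begin{proof}
By induction, the complex of $T_p$ has basis elements $e(i_0,\dots,i_q)$ of degree $q$ for $0\le i_0<\dots<i_q\le p$. For $q\ge1$, this element is the suspension of $e(i_0,\dots,i_{q-1})$ in the slot $T_{i_q-1}$, and
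\[\partial e(i_0,\dots,i_q)=e(i_1,i_2,\dots,i_q)-e(i_1-1,i_2,\dots,i_q).\]
Let $I(a,b)$ be the formal sum of the integers $a<i\le b$, and extend $e$ multilinearly. Define
\[\phi[a_0,\dots,a_q]=e(a_0,I_1,\dots,I_q),\qquad I_t=I(a_{t-1},a_t).\]
Let $J_t$ be the same expression with $I_t$ omitted. Then $\phi(d_ta)=J_t+J_{t+1}$ for $0<t<q$, and $\phi(d_qa)=J_q$. Hence
\[\phi\partial a=e(a_1,I_2,\dots,I_q)-J_1=\partial\phi a.\]
The map $T(\beta)$ replaces $i_0$ by $\beta(i_0)$, and each later $i_t$ by $I(\beta(i_t-1),\beta(i_t))$. Thus $\phi$ is natural. Finally, $\phi[0,\dots,p]=e(0,\dots,p)$.
\end{proof}

A map out of $T_p$ factors through $\tau_{p-1}T_p$ exactly when it sends the atom of degree $p$ to an identity. So precomposition with $\phi$ gives a natural map $\phi^*\colon K\cC\to\NRS\cC$ for strict $\omega$-categories $\cC$.

\begin{thm}\label{thm:main}
The functors $K\colon\Sep\to\V$ and $F\colon\V\to\Sep$ are inverse equivalences.
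\end{thm}

\begin{proof}
\emph{Step 1: mapping spaces.} For a strict $\omega$-category $\cC$, Proposition \ref{prop:F}(1) says that $\Map(FA,\cC)$ is the set $\msset(A,\NRS\cC)$. So $\msset(-,\NRS\cC)$ sends weak equivalences to bijections, and in particular $\NRS\cC$ is fibrant. Using the resolution $A\times\Delta[\bullet]^\sharp$, we get
\begin{equation}\label{eq:strict}
\Map_\V(A,\NRS\cC)\simeq\msset(A,\NRS\cC)\simeq\Map(FA,\cC).
\end{equation}
This equivalence is induced by $F$ and the map $F\NRS\cC\to\cC$ that corresponds to the identity.

Call $Q\in\V$ \emph{detected} if $F\colon\Map(P,Q)\to\Map(FP,FQ)$ is an equivalence for all $P$. By \eqref{eq:strict} and Theorem \ref{thm:maehara}, each $\Delta[p]$ is detected. By Proposition \ref{prop:cells}, so is its retract $G_p$. A map between detected objects is an equivalence as soon as $F$ inverts it.

\emph{Step 2: $FK\simeq\id$.} The maps $\phi^*\colon K\theta\to\NRS\theta$ give maps $FK\theta\to\theta$, natural in $\theta\in\Theta$. Since $FK$ preserves colimits, they extend to a natural transformation $\alpha\colon FK\to\id$.

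We show by induction on $m$ that $\alpha$ is invertible at $D_m$. The case $m=0$ is clear. For $m\ge1$, the inductive hypothesis shows that $\alpha$ is invertible at $\partial D_m$. By Proposition \ref{prop:F}(2), $FG_m$ is a pushout $F\partial G_m\amalg_{\partial D_m}D_m$ with characteristic map $u=F(g_m)\at m$. The cell $\alpha u$ of $D_m$ is $g_m\phi\at m$, where $g_m$ is read as a map $T_m\to D_m$. Since $g_m$ is not marked, Lemma \ref{lem:phi} shows that this cell is not an identity. So $\alpha u=\id_{D_m}$. The attaching map $\partial D_m\to F\partial G_m$ is then a section of the equivalence $\alpha_{\partial D_m}$. Hence it is an equivalence, and so are $u$ and $\alpha_{D_m}$. The globes generate $\Sep$, so $\alpha$ is an equivalence.

\emph{Step 3: a transformation $KF\to\id$.} As simplices are detected, there is a cosimplicial map $\varepsilon_p\colon KF\Delta[p]\to\Delta[p]$ with $F\varepsilon_p\simeq\alpha_{O_p}$. On minimally marked simplicial sets, $KF$ is left Kan extended from $\Delta$. We obtain natural maps $\varepsilon_B\colon KFB\to B$ for simplicial sets $B$, and $F\varepsilon_B$ is an equivalence because it is a colimit of the $F\varepsilon_p$.

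We claim that for $p\ge1$ the composite
\[G_p\xrightarrow{K\at p}KO_p\xrightarrow{\varepsilon_p}\Delta[p]\]
is homotopic to $c_p$. Its image under $F$ is $\at p\circ\alpha_{D_p}$. The map $F(c_p)\circ\alpha_{D_p}^{-1}\colon D_p\to O_p$ has a retraction, so it is a non-identity $p$-cell, and hence equals $\at p$. The claim follows because $\Delta[p]$ is detected. By Proposition \ref{prop:cells}, the further composite $G_p\to\Delta[p]_t$ factors through $G_p^t\simeq G_{p-1}$.

Now let $A$ be marked, with underlying simplicial set $B$. The map $KFB\to KFA$ is a pushout of epimorphisms $G_p\to G_{p-1}$, one for each marked simplex. By the preceding paragraph, $KFB\to B\to A$ factors through it. Thus the natural map
\[\Map(A,Z)\to\Map(KFB,Z),\qquad Z\in\V,\]
lands in the subfunctor $\Map(KFA,Z)$. By the Yoneda lemma we get maps $\varepsilon_A\colon KFA\to A$ that are natural on $\msset$, and hence on its localization $\V$.

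\emph{Step 4: $KF\simeq\id$.} The objects $G_m$ and $KFG_m\simeq G_m$ are detected, and $F\varepsilon_{G_m}$ is invertible. So $\varepsilon_{G_m}$ is invertible. By Proposition \ref{prop:cells} and induction on $m$, the objects $\Delta[m]$ and $\Delta[m]_t$ lie in the closure of the $G_j$ under colimits. This closure is therefore all of $\V$, and $\varepsilon$ is an equivalence.
\end{proof}

The last ingredient, also proved in Section \ref{sec:orientals}, matches completeness with saturation.

\begin{prop}\label{prop:sat}
For a complicial set $Z$, the following are equivalent:
\begin{enumerate}
\item $FZ$ is complete;
\item $Z$ has the right lifting property against all maps \eqref{eq:sat};
\item it has this property against those with $l=-1$;
\item it has this property against those with $l'=-1$.
\end{enumerate}
\end{prop}

\begin{thm}\label{thm:quillen}
For $0\le n\le\omega$, the functors
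\[K_n\colon\spsh{\Theta_n}_{\mathrm{sep}}\to\msset_n\quad\text{and}\quad K_n\colon\spsh{\Theta_n}_{i,(\infty,n)}\to\msset_{(\infty,n)}\]
are left Quillen equivalences.
\end{thm}

\begin{proof}
For $\theta\in\Theta_n$ we have $K_n\theta=K\theta$. So the derived right adjoint of the Quillen pair of Proposition \ref{prop:unlocalized} sends $Z$ to
\[\theta\mapsto\Map(K\theta,Z)\simeq(FZ)(\theta).\]
The maps $G_m\to G_m^t$ and $\Delta[m]\to\Delta[m]_t$ are pushouts of each other in $\V$, by means of $g_m$ and $c_m$. Hence $Z$ is local for $\Delta[m]\to\Delta[m]_t$ if and only if $FZ(D_{m-1})\to FZ(D_m)$ is an equivalence. By Theorem \ref{thm:main}, the derived right adjoint therefore restricts to an equivalence from the local objects of $\msset_n$ to $\Sep_n$. By Proposition \ref{prop:sat}, it matches the saturated objects with the complete ones. In both cases the Quillen pair thus descends to the localizations and becomes a Quillen equivalence.
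\end{proof}

The next statement completes the proof of Theorem A. For finite $n$ it is due to Ara \cite[Thm 8.4]{Ara}, and the model structure is the one for $n$-quasi-categories. We include the argument in order to cover $n=\omega$.

\begin{prop}
For $1\le n\le\omega$ there is a model structure on $\psh{\Theta_n}$ whose cofibrations are the monomorphisms and whose weak equivalences are created by the inclusion into $\spsh{\Theta_n}_{i,(\infty,n)}$. This inclusion is a left Quillen equivalence.
\end{prop}

\begin{proof}
By Smith's theorem \cite[Thm 1.7]{Bek}, the model structure exists provided that maps with the right lifting property against monomorphisms are weak equivalences. Such a map is a homotopy equivalence for the interval $\mathbb I$, the free-living isomorphism. So it suffices to show that the projections $\mathbb I\times B\to B$ are weak equivalences. By Theorem \ref{thm:quillen} we may check this after applying $K_n$.

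Let $J$ be the simplicial nerve of $\mathbb I$ and $A=K_nB$. Then $K_n\mathbb I$ is $J$ with all simplices of dimension at least $2$ marked. The map $K_n\mathbb I\times A\to J^\sharp\times A$ only marks edges $(e,a)$ with $e$ non-degenerate and $a$ marked. Such an edge is the edge $12$ of a map $\Delta[3]_{\mathrm{eq}}\to K_n\mathbb I\times A$, whose first component alternates between the two objects and whose second is $s_2s_0a$. So this map is a weak equivalence in $\msset_{(\infty,n)}$. The projection $J^\sharp\times A\to A$ is a weak equivalence already in $\msset_\omega$, because $J$ is contractible.

The inclusion is left Quillen and reflects weak equivalences. Its right adjoint takes the $\Theta_n$-set $W_0$ of vertices. If $W$ is fibrant, each vertex map $W_l\to W_0$ has the right lifting property against monomorphisms, so its section $W_0\to W_l$ is a weak equivalence. Since $W$ is the homotopy colimit of the $W_l$, the counit $W_0\to W$ is a weak equivalence.
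\end{proof}

Finally we relate $K_n$ to the functor of \cite{BOR,OR3}. It is the colimit-preserving functor $L$ with $L(\theta\times\Delta[l])=\NRS\theta\times\Delta[l]^\sharp$.

\begin{cor}
For every strict $\omega$-category $\cC$, the map $\phi^*\colon K\cC\to\NRS\cC$ is a fibrant replacement in $\msset_\omega$. The induced map $K_nW\to LW$ is a weak equivalence for every projectively cofibrant $\Theta_n$-space $W$.
\end{cor}

\begin{proof}
Under \eqref{eq:strict}, $\phi^*$ corresponds to $\alpha_\cC$, since the two agree after restriction along every map $\theta\to\cC$. Thus $\Map(A,K\cC)\to\Map(A,\NRS\cC)$ is identified with $F$ followed by $\alpha_\cC$, which is an equivalence. The second claim follows by cell induction, since both functors are left Quillen for the unlocalized projective model structure.
\end{proof}

Together with Theorem \ref{thm:quillen}, this recovers the main theorem of \cite{BOR} and its extension by Loubaton.

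\section{Recognizing cells in complicial sets}\label{sec:cells}

In this section we prove Proposition \ref{prop:cells}. The idea is to view $\Delta[m+1]$ as a cone over $\Delta[m]$, and to slide the base of the cone to the vertex $0$, one vertex at a time.

For $m\ge1$, let $\mathbf B_m$ be the diagram $\partial\Delta[m]\to\Delta[m]\to\Delta[m]_t$. Call a map between diagrams of this shape in $\V$ \emph{cocartesian} if both of its squares are pushouts. Put $A=\Delta[m]$. For a monotone map $f\colon[m]\to[m]$, let $\mathbf Q_f=\Cone_A\mathbf B_m$, where the cones are formed along $f$. Collapsing $A$ gives a map $\mathbf Q_f\to\Sigma\mathbf B_m$. Note that $\mathbf Q_{\id}=\mathbf B_{m+1}$.

\begin{lem}\label{lem:slide}
Let $1\le i\le m$ and suppose that $f(i)=\dots=f(m)$. Let $f'$ agree with $f$ except that $f'(i)=f(i-1)$. Then there is a cocartesian map $\mathbf Q_{f'}\to\mathbf Q_f$ over $\Sigma\mathbf B_m$.
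\end{lem}

\begin{proof}
Let $H$ be the $(m+1)$-simplex with vertices
\[0<\dots<i-1<\bar\imath<i<\dots<m,\]
in which the faces containing both $\bar\imath$ and $i$ are marked. Map it to $A$ by $j\mapsto f(j)$ and $\bar\imath\mapsto f(i-1)$. Let $h$ and $h'$ be the facets omitting $\bar\imath$ and $i$; they map to $A$ by $f$ and $f'$. Let $H^\circ$ consist of all faces other than $H$, $h$ and $h'$. Let $H_t$ be $H$ with $h$ and $h'$ also marked, and put
\[\mathbf H=\Cone_A(H^\circ\to H\to H_t).\]
Identifying $\bar\imath$ with $i$ gives a map $\mathbf H\to\Sigma\mathbf B_m$. The facets $h$ and $h'$ give maps $\mathbf Q_f\to\mathbf H\leftarrow\mathbf Q_{f'}$ over $\Sigma\mathbf B_m$.

We first show that $\mathbf Q_f\to\mathbf H$ is termwise anodyne. For $S\subseteq[m]\setminus\{i\}$, attach
\[\sigma_S=(S\cup\{\bar\imath,i\})\star\top\]
together with its facet omitting $i$, in order of increasing $|S|$. For the first term, use only proper subsets $S$. The other facets of $\sigma_S$ lie in $A$, lie in the cone on $h$, or are of the form $\sigma_{S'}$ with $S'$ smaller.

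Consider a face of $\sigma_S$ containing $\bar\imath$, $i$ and the next vertex. If it contains $\top$, it is marked by definition. Otherwise it is degenerate in $A$, because $f$ is constant from $i$ on. This is condition (a) of Lemma \ref{lem:pair}. Condition (b) is needed only for the last pair in the third term, where the new facet is $h'\star\top$. One of its neighbours is $h\star\top$, which is marked. The other either contains $\bar\imath,i,\top$ or is an $(m+1)$-simplex of $A$, so it is marked too.

We next show that $\mathbf Q_{f'}\to\mathbf H$ is cocartesian. The pushout in the left square is $\Cone_A(H^\circ\cup h')$. We obtain $\Cone_AH$ from it by attaching $H\star\top$ and its facet $h\star\top$, which omits $\bar\imath$. A face containing $i-1,\bar\imath,i$ is marked by definition if it contains $\top$. Otherwise it is degenerate in $A$, because $i-1$ and $\bar\imath$ have the same image. So Lemma \ref{lem:pair} applies, and the left square is a pushout in $\V$.

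The same pair works for the outer rectangle. There $h\star\top$ is marked, and so are its neighbours: one is $h'\star\top$, and the other contains $\bar\imath,i,\top$. Hence the outer rectangle is a pushout, and so is the right square.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
Start with $f=\id$. As long as $f$ is not constant, apply Lemma \ref{lem:slide} to the least $i$ with $f(i)=f(m)$. This decreases $\sum_jf(j)$, so we reach the constant map $0$. We obtain a cocartesian map $\mathbf Q_0\to\mathbf B_{m+1}$ over $\Sigma\mathbf B_m$.

Now $\mathbf Q_0=A\vee\Sigma\mathbf B_m$, so the inclusion $\Sigma\mathbf B_m\to\mathbf Q_0$ is cocartesian. Thus the quotient map $\mathbf B_{m+1}\to\Sigma\mathbf B_m$ has a cocartesian section. By Lemma \ref{lem:susp}, $\Sigma$ induces a pushout-preserving endofunctor of $\V$. Iterating, we get a cocartesian section of
\[\mathbf B_m\to\Sigma^{m-1}\mathbf B_1=(\partial G_m\to G_m\to G_m^t).\]
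The middle component of this last map is $g_m$.
\end{proof}

\section{Recognizing complicial sets in $\Theta$-spaces}\label{sec:orientals}

It remains to prove Propositions \ref{prop:F} and \ref{prop:sat}. Both rest on the shape of the source and target of $\at m$. For strict $\omega$-categories, horn filling in the nerve goes back to Street \cite{Str2}; see also \cite[\S4.4]{HL}.

\subsection{Whiskers in orientals}

Let $v$ be a $d$-cell and $b$ a $(j+1)$-cell, with $j<d$. We call a composite $b\circ_jv$ or $v\circ_jb$ a \emph{whiskering} of $v$ by $b$. If $z$ is an $r$-cell with $j+1<r\le d$, the interchange law gives
\[z\circ_jv=(z\circ_j\partial^+_{r-1}v)\circ_{r-1}(\partial^-_{r-1}z\circ_jv),\]
where $\partial^\mp_{r-1}$ denote source and target. There is a similar formula for $v\circ_jz$. By induction on $r$, composition with $z$ is a sequence of whiskerings. Since cells are composites of atoms, the following hold for a $d$-cell $v$ of $\nu C$ (compare \cite[Prop.~5.1]{St1}).
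\begin{enumerate}
\item[(W1)] If $e$ occurs in $v_d$, then $v$ is obtained from $\at e$ by a sequence of whiskerings.
\item[(W2)] If $d\ge1$ and $v_d\ne0$, then $v$ is a $\circ_{d-1}$-composite of cells whose top chains are basis elements.
\end{enumerate}

\begin{lem}\label{lem:whiskers}
Let $m\ge1$, and let $w$ be the source or target of $\at m$ whose top chain contains $d_k$. In any sequence of whiskerings from $\at{d_k}$ to $w$, the top chain of each whisker is a sum of faces containing $N_k$.
\end{lem}

\begin{proof}
Put $N'=N_k\setminus\{k\}$. For $l\in N'$, let $\rho_l$ be the chain endomorphism of $C(\Delta[m])$ induced by moving the vertex $l$ to $k$. Define a chain map $\psi$ by $1-\psi=\prod_{l\in N'}(1-\rho_l)$; for $0<k<m$ this is the filler operator of Steiner used in \cite[\S1.2]{Mae}. On a face $a$,
\[\psi(a)=\begin{cases}
0&\text{if }N_k\subseteq a,\\
\sum_{l\in N'}(a\setminus\{l\})\cup\{k\}&\text{if }N'\subseteq a\text{ and }k\notin a,\\
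a&\text{otherwise.}
\end{cases}\]
So $\psi$ is positive, and it kills a positive chain exactly when all faces in that chain contain $N_k$.

We claim that $\psi\at m_j^-$ and $\psi\at m_j^+$ have disjoint supports for $j\le m-2$. Suppose that $b$ occurs in $\psi(a^-)$ and in $\psi(a^+)$, with $a^\pm$ occurring in $\at m_j^\pm$. By \eqref{eq:atom} we have $a^-\ne a^+$, so at least one of them falls under the second case above. Then $b$ omits exactly one element $l$ of $N_k$, and each $a^\pm$ is either $b$ or $(b\setminus\{k\})\cup\{l\}$. Since $j\le m-2$, the face $b$ omits a further vertex $i\notin N_k$. This vertex has the same position among the omitted vertices of $a^-$ and of $a^+$, which contradicts \eqref{eq:atom}.

Let $c_j$ be the sum of the top chains of the whiskers of dimension $j$. We show $\psi c_j=0$ by downward induction. The chain $c_{m-1}=w_{m-1}-d_k$ is a sum of facets $d_i$ with $|i-k|\ge2$, and these contain $N_k$. For $j\le m-2$, the chain $\at m_j^\pm=w_j^\pm$ differs from $\at{d_k}_j^\pm+c_j$ by a signed sum of boundaries of top chains of $(j+1)$-dimensional whiskers. By induction and positivity, $\psi$ kills each of these. Hence $\psi c_j\le\psi\at m_j^\pm$ for both signs, and the claim gives $\psi c_j=0$.
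\end{proof}

In the next lemma, a subscript denotes the homotopy fiber of a restriction map.

\begin{lem}\label{lem:identities}
Let $X\in\Sep$, let $C$ be a Steiner complex, and let $v$ be a $d$-cell of $\nu C$. In (2) and (3), let $v'$ be a whiskering of $v$ by $b$.
\begin{enumerate}
\item If $d\ge1$ and $x\in X(\nu C)$ sends $\at e$ to an identity for all $e$ occurring in $v_d$, then $x(v)$ is an identity.
\item If $x\in X(\nu C)$ sends $b$ to an identity, then $x(v)$ and $x(v')$ lie in the same component of $X(D_d)$.
\item Let $C'\subseteq C$ be spanned by basis elements, including all those of degree less than $d$. Suppose that $b\in\nu C'$ and that $y\in X(\nu C')$ sends $b$ to an identity. If the evaluation map
\[\mathrm{ev}_v\colon X(\nu C)_y\to X(D_d)_{y(v|_{\partial D_d})}\]
is an equivalence, then so is $\mathrm{ev}_{v'}$.
\end{enumerate}
\end{lem}

\begin{proof}
If a map $D_d\amalg_{D_j}D_d\to X$ is an identity on both globes, it factors through $D_{d-1}\amalg_{D_j}D_{d-1}$. So composites of identity $d$-cells are identities. Part (1) follows on writing $v$ as a composite of atoms.

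The pair $(v,b)$ is a map out of $\theta=D_d\amalg_{D_j}D_{j+1}$. Let $\iota,c\colon D_d\to\theta$ pick out the first globe and the composite. Let $\pi\colon\theta\to D_d$ collapse the second globe, so that $\pi\iota=\pi c=\id$. In (2), the restriction of $x$ to $\theta$ factors through $\pi$, which proves the claim.

For (3), let $\theta^\circ=\partial D_d\amalg_{D_j}D_{j+1}$. By Theorem \ref{thm:campion}, this is a pushout in $\Seg$, and so is $\theta=\theta^\circ\amalg_{\partial D_d}D_d$. The maps $\iota$, $c$ and $\pi$ respect the subobjects $\partial D_d$ and $\theta^\circ$. Let $z\in X(\theta^\circ)$ be the restriction of $y$. The map $\iota^*$ is an equivalence on the fiber $X(\theta)_z$. Since $y(b)$ is an identity, $z\simeq\pi^*z'$ for some $z'\in X(\partial D_d)$. From $\iota^*\pi^*=\id$ we see that $\pi^*\colon X(D_d)_{z'}\to X(\theta)_z$ is an equivalence. From $c^*\pi^*=\id$ we see that $c^*$ is one as well. Finally, $\mathrm{ev}_v$ and $\mathrm{ev}_{v'}$ are the composites of a single map $X(\nu C)_y\to X(\theta)_z$ with $\iota^*$ and $c^*$.
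\end{proof}

\subsection{The inverse functor}

\begin{proof}[Proof of Proposition \ref{prop:F}]
For a simplicial set $B$, put $FB=\colim_{\Delta[p]\to B}O_p$ in $\Sep$. For a marked simplicial set $A$ with underlying simplicial set $B$, form $FA$ from $FB$ by pushing out along one copy of $D_p\to D_{p-1}$ for each marked $p$-simplex, attached through $\at p$. Degenerate simplices impose no condition. The maps $D_p\to D_{p-1}$ are epimorphisms in $\Sep$, so $\Map(FA,X)$ is as described in (1). That description is functorial in $A$, so we obtain a functor $F\colon\msset\to\Sep$.

It preserves coproducts, pushouts along cofibrations and transfinite composites of cofibrations. Indeed, these are levelwise homotopy colimits of the underlying simplicial sets, and the marking of a colimit is the union of the images of the markings.

For $B\subseteq\Delta[m]$, the canonical map $FB\to\nu C(B)$ is an equivalence. This follows by induction on the number of non-degenerate simplices: by Theorem \ref{thm:campion}, attaching a $d$-simplex amounts on both sides to attaching $D_d$ along $\partial D_d$. In particular (2) holds.

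It remains to show that $F$ inverts the horn and thinness extensions. Then $F$ descends to $\V$ by Lemma \ref{lem:anodyne}. The induced functor preserves coproducts and pushouts, and hence all colimits.

Fix $k$, $m$ and $X\in\Sep$. Let $w$ and $w'$ be the source and target of $\at m$, named so that $d_k$ occurs in $w$. By (W1), choose a sequence of whiskerings from $\at{d_k}$ to $w$. Put $C'=C(\Lambda^k[m])$ and $C=C(\partial\Delta[m])$. The cell $w'$ lies in $\nu C'$, and so do all the whiskers, by Lemma \ref{lem:whiskers}.

\emph{Horns.} Let $y\in\Map(F\Lambda^k[m],X)\subseteq X(\nu C')$. By Lemmas \ref{lem:whiskers} and \ref{lem:identities}(1), $y$ sends every whisker to an identity. The map $\mathrm{ev}_{\at{d_k}}$ is an equivalence by Theorem \ref{thm:campion}, so $\mathrm{ev}_w$ is an equivalence by Lemma \ref{lem:identities}(3). Theorem \ref{thm:campion} also gives
\[\Map(F\Delta[m]_t,X)\simeq X(\nu C)\times_{X(\partial D_m)}X(D_{m-1}),\]
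where $X(D_{m-1})\to X(\partial D_m)$ is the diagonal over $X(\partial D_{m-1})$. Hence the space of extensions of $y$ to $F\Delta^k[m]$ is the fiber of $\mathrm{ev}_w$ over $y(w')$. This fiber is contractible.

\emph{Thinness.} The map induced on $\Map(F-,X)$ is an inclusion of components, so we need only surjectivity. Let $x\in X(O_m)$ send to identities the atoms of the faces containing $N_k$, and those of the facets adjacent to $d_k$. Then $x(w')$ is an identity by Lemma \ref{lem:identities}(1). Since $x\at m$ is an identity, $x(w)$ lies in the same component as $x(w')$. By Lemma \ref{lem:identities}(2), so does $x\at{d_k}$. Hence $x\at{d_k}$ is an identity.
\end{proof}

\subsection{Saturation and completeness}

\begin{proof}[Proof of Proposition \ref{prop:sat}]
Put $X=FZ$. By Theorem \ref{thm:main}, a $p$-simplex of $Z$ gives a point $x\in X(O_p)$, and it is marked exactly when $x\at p$ is an identity.

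(1)$\Rightarrow$(2). Take a map $\Delta[l]\star\Delta[3]_{\mathrm{eq}}\star\Delta[l']\to Z$. We must show that $\xi\star e\star\zeta$ is marked for each edge $e$ of $\Delta[3]$ and all possibly empty faces $\xi$ of $\Delta[l]$ and $\zeta$ of $\Delta[l']$. We use induction on the total number of vertices of $\xi$ and $\zeta$.

Let $m$ be the dimension of $\xi\star012\star\zeta$, let $k$ be the position of the vertex $1$, and let $x\in X(O_m)$ be the corresponding point. Let $w$ and $w'$ be as in the previous proof. The top simplex is marked, and so is every facet occurring in $w$. Hence $x(w')$ is an identity. By (W2), we can write $w'=v_1\circ_{m-2}v_2$, with $d_{k-1}$ in the top chain of one factor and $d_{k+1}$ in that of the other.

Let $v$ be the factor containing $d_{k-1}$. It is obtained from $\at{d_{k-1}}$ by whiskerings, and one more whiskering gives $w'$. By Lemma \ref{lem:whiskers}, applied at the index $k-1$, the top chains of the whiskers consist of faces containing $k-1$ and $k$. The facet $d_{k+1}$ does not occur among those used to form $v$. Each face that does occur either contains $012$, or is of the form $\xi'\star01\star\zeta'$ with fewer vertices. It is marked in both cases. By Lemma \ref{lem:identities}, $x(v)$ lies in the component of $x\at{d_{k-1}}$. The other factor is treated symmetrically.

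Let $u_e$ be the component of $X(D_{m-1})$ determined by $\xi\star e\star\zeta$. We have found cells in $u_{01}$ and $u_{12}$ that are $\circ_{m-2}$-composable in some order, and whose composite is an identity. The decomposition of $w'$ depends only on $m$ and $k$, so we may use the same one for $\xi\star123\star\zeta$. This gives cells in $u_{12}$ and $u_{23}$ that compose to an identity in the corresponding order. Gluing the two pairs along a path in $u_{12}$, we get a map $\Sigma^{m-2}[3]\to X$ that sends $02$ and $13$ to identities. By Lemma \ref{lem:complete}, the components $u_{01}$, $u_{12}$ and $u_{23}$ consist of identities. Finally, $\xi\star03\star\zeta$ is marked by a thinness extension applied to $\xi\star013\star\zeta$.

Clearly (2) implies (3) and (4).

(3)$\Rightarrow$(1). We have $K\Sigma^j[3]\cong\Sigma^jK[3]$, and $\Delta[3]_{\mathrm{eq}}$ is $K[3]$ with $02$ and $13$ marked. So a map $\Sigma^j[3]\to X$ as in Lemma \ref{lem:complete} corresponds to a map $\Sigma^j\Delta[3]_{\mathrm{eq}}\to Z$. We must extend it to $\Sigma^j\Delta[3]^\sharp$. There is a natural quotient map $U\star\Delta[j-1]\to\Sigma^jU$, and every non-degenerate marked simplex of its target lifts to a marked simplex. Hence $\Sigma^j\Delta[3]_{\mathrm{eq}}\to\Sigma^j\Delta[3]^\sharp$ is a pushout of the map \eqref{eq:sat} with $l=-1$ and $l'=j-1$, and the extension exists.

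(4)$\Rightarrow$(1). The opposite $Z^{\op}$ is a complicial set that satisfies (3), so $F(Z^{\op})$ is complete. Reversing the order of the vertices multiplies the differential of $C(\Delta[p])$ by $(-1)^q$ in degree $q$. Therefore $F(Z^{\op})$ is the dual of $FZ$ in which the odd-dimensional cells are reversed. The condition of Lemma \ref{lem:complete} is invariant under this duality.
\end{proof}

\appendix

\section{Limits of the comparison}

We show that three features of the main theorems are necessary: the change from $L$ to $K_n$, the direction of the functor, and the separation condition. The first result answers the question in \cite[\S2.1]{BOR}.

\begin{prop}
Let $n\ge2$ and $\theta=[3|[1],[0],[1]]$. The functor $L$ does not send the boundary inclusion $\partial\Theta_n[\theta]\to\Theta_n[\theta]$ to a cofibration.
\end{prop}

\begin{proof}
The hom-category $\theta(0,3)$ is the poset $[1]\times[1]$. There is a simplex $x\colon O_3\to\theta$ with vertices $0,0,3,3$ whose edges $03,02,13,12$ are $(0,0),(0,1),(1,0),(1,1)$, respectively. The preimages of $x$ in $L(\partial\Theta_n[\theta])$ are the components of the category of factorizations $O_3\to\theta'\to\theta$ of $x$ in which $\theta'\to\theta$ is not a split epimorphism.

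In such a factorization, the image of $\theta'$ contains exactly one of the objects $1$ and $2$. If it contained neither, the $1$-cells $0\to3$ in the image would come from a single slot of $\theta'$, and would form a chain in $[1]\times[1]$. If it contained both, the components of $\theta'\to\theta$ with target $[1]$ would be surjective on objects, and $\theta'\to\theta$ would have a section.

Maps of factorizations preserve which of the two objects is hit. Both cases occur, because $x$ factors through the two faces $[2|[1],[1]]\to\theta$ that omit $1$ and $2$. So $x$ has at least two preimages.
\end{proof}

\begin{prop}
For $n\ge1$, there is no left Quillen equivalence from $\msset_{(\infty,n)}$ to a model structure on a presheaf category whose cofibrations are monomorphisms.
\end{prop}

\begin{proof}
The map $\Delta[1]\to\Delta[1]_t$ is an epimorphism and a cofibration. A left Quillen functor sends it to an epimorphism that is also a monomorphism, hence to an isomorphism. A left Quillen equivalence reflects weak equivalences between cofibrant objects. But $\Delta[1]\to\Delta[1]_t$ is not a weak equivalence, since it corresponds to $[1]\to[0]$.
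\end{proof}

The last result completes the proof of Theorem B.

\begin{prop}
For $n\ge1$, the $\infty$-categories $\Sep_n$ and $\Seg_n$ are not equivalent.
\end{prop}

\begin{proof}
In both, $[0]$ is terminal. In $\Sep_n$, the map $[1]\to[0]$ is an epimorphism and $\Map([0],[1])$ is disconnected. On $\Seg_n$, the functor $\Map([0],-)$ preserves colimits, because every Segal map is bijective on objects. So if $P\to[0]$ is an epimorphism in $\Seg_n$, then $\Map([0],P)\to\ast$ is an epimorphism of spaces. Testing against the circle shows that $\Map([0],P)$ is connected.
\end{proof}

\end{document}
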